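\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{TheoremLetter}{Theorem}
\renewcommand{\theTheoremLetter}{\Alph{TheoremLetter}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\pp}{{p(\cdot)}}
\newcommand{\cpp}{{p'(\cdot)}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
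\newcommand{\eps}{\varepsilon}
\newcommand{\avg}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\wind}{wind}

\begin{document}

\title[Toeplitz operators with matrix weights]{Toeplitz operators in matrix-weighted variable Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a block Toeplitz operator with a piecewise continuous symbol is Fredholm on a Hardy space with an arbitrary matrix Muckenhoupt weight and a log-H\"older exponent, and we compute its index and kernel. The symbol and the weight are related only by the requirement that the operator be bounded. The criterion compares each eigenvalue of a jump with the rates of decay of the reducing operators on the corresponding spectral subspace.

As a consequence, the essential spectrum for a scalar symbol depends only on the eigenvalues of the weight, and each jump contributes at most $d$ horns.
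\end{abstract}
\maketitle

\section{Introduction}

This paper gives a Fredholm theory for Toeplitz operators with piecewise continuous matrix symbols on matrix-weighted variable Lebesgue spaces. To our knowledge, no such theory was available for general matrix weights even on $L^2$. We first recall where the problem comes from. Precise definitions of the spaces and weights are in Sections~\ref{sec:prelim} and~\ref{sec:weights}.

Hunt, Muckenhoupt, and Wheeden \cite{HMW} showed that the Riesz projection $P$ is bounded on a weighted $L^p$ space exactly for $A_p$ weights. Treil and Volberg \cite{TV} proved the analogue for matrix weights and $p=2$, with the invertibility of block Toeplitz operators as one of their two motivations. Other exponents were treated by Nazarov and Treil \cite{NT}, Volberg \cite{Vo}, and Goldberg \cite{Go}. Cruz-Uribe and Penrod \cite{CP} introduced matrix $\calA_\pp$ weights, and Nieraeth and Penrod \cite{NP} proved that they characterize the boundedness of Calder\'on--Zygmund operators for log-H\"older exponents. Boundedness is by now well understood. For instance, the sharp constant exponent bounds are known \cite{DPTV,JQWX}, and scalar weights for the maximal operator have been characterized without continuity of the exponent \cite{GOR}.

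Once $P$ is bounded, the next question is whether one can solve the equation
\[
T_af:=P(af)=g
\]
in the Hardy space. For a piecewise continuous scalar symbol $a$, the essential spectrum of $T_a$ is obtained from the range of $a$ by filling in the jumps. For power weights the fillings are circular arcs; this theory, including matrix symbols, is due to Gohberg and Krupnik (see \cite{BS,CG}). Spitkovsky \cite{Sp} discovered that for a general $A_p$ weight the arcs thicken to horns. Matrix symbols were then treated by Gohberg, Krupnik, and Spitkovsky \cite{GKS}, and Carleson curves by B\"ottcher and Yu.~Karlovich \cite{BK}. Variable exponents were studied by Kokilashvili and Samko \cite{KS} and A.~Karlovich \cite{Ka1,Ka2}. In all of these works the weight is scalar.

The proofs for scalar weights rest on two facts: $P$ commutes with continuous functions modulo compact operators, and the symbol can be replaced near a point by its one-sided limits. Both fail for matrix weights, already when $p=2$. We treat weights as multipliers, so that multiplication by $a$ is bounded exactly when $WaW^{-1}\in L^\infty$. If $u(\zeta)=|\zeta-1|^{1/4}$ and
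\[
W=\begin{pmatrix}1&0\\0&u\end{pmatrix},\qquad a=\begin{pmatrix}1&u\\0&1\end{pmatrix},
\]
then $a$ is continuous and $WaW^{-1}$ is constant. However, the corner entry of $[P,a]$ is equivalent to the operator $P-uPu^{-1}$ on $L^2$, which is not compact, as one sees by rescaling at $\zeta=1$. Next, let $b(\zeta)=\log(8/|\zeta-1|)$ and
\[
W=\begin{pmatrix}1&b^{-1}\\0&b^{-2}\end{pmatrix},\qquad a=\begin{pmatrix}a_1&(a_1-a_2)b^{-1}\\0&a_2\end{pmatrix}.
\]
Since $|W(\zeta)W(\tau)^{-1}|\lesssim(1+|b(\zeta)-b(\tau)|)^2$ and $b\in BMO$, we have $W\in\calA_2$. Moreover, $WaW^{-1}=\operatorname{diag}(a_1,a_2)$. But if $a_1(1+)\ne a_2(1+)$, then the constant matrix $a(1+)$ does not act boundedly on any arc ending at $1$.

To state our results, let $PC$ be the class of $d\times d$ matrix functions on the unit circle $\T$ that have one-sided limits $a(t\pm)$ at every point. We call $a\in PC$ \emph{nonsingular} if all these limits are invertible. For $t\in\T$, let $I_t(r)=\{te^{ix}:|x|<r\}$, and let $I_t^\pm(r)$ be its halves $\pm x>0$. Let $R_t(r)$ be a reducing operator of $W$ on $I_t(r)$, that is, a positive definite matrix with
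\[
|R_t(r)v|\approx_d\|\chi_{I_t(r)}Wv\|_{L^\pp},\qquad v\in\C^d.
\]
The jump of a nonsingular symbol at $t$, and its version at scale $r$, are
\[
J_t=a(t-)a(t+)^{-1},\qquad J_t(r)=\avg{a}{I_t^-(r)}\avg{a^{-1}}{I_t^+(r)},
\]
where $\avg{\cdot}{I}$ denotes the average over $I$. Let $\lambda$ be an eigenvalue of $J_t$ of algebraic multiplicity $d_\lambda$. Since $J_t(r)\to J_t$, for small $r$ there is a Riesz projection $\Pi_{t,\lambda}(r)$ of $J_t(r)$, of rank $d_\lambda$, belonging to the eigenvalues near $\lambda$. For $1\le j\le d_\lambda$, let
\[
s(r)=s_{t,\lambda,j}(r)=\text{the $j$th largest singular value of }R_t(r)\Pi_{t,\lambda}(r).
\]
Its Matuszewska--Orlicz indices are
\begin{equation}\label{eq:indices}
\begin{split}
\alpha_{t,\lambda,j}&=\lim_{\rho\to0}\frac{1}{\log\rho}\log\Big(\limsup_{r\to0}\frac{s(\rho r)}{s(r)}\Big),\\
\beta_{t,\lambda,j}&=\lim_{\rho\to0}\frac{1}{\log\rho}\log\Big(\liminf_{r\to0}\frac{s(\rho r)}{s(r)}\Big),
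\end{split}
\end{equation}
where $r$ and $\rho$ run through powers of $2$. Under the hypotheses of our theorems these limits exist and $0<\alpha_{t,\lambda,j}\le\beta_{t,\lambda,j}<1$. Thus every point carries $d$ intervals, and each of them is attached to an eigenvalue of the jump. We call $a$ \emph{nonresonant} if
\begin{equation}\label{eq:nonres}
\frac{\arg\lambda}{2\pi}\notin[\alpha_{t,\lambda,j},\beta_{t,\lambda,j}]+\Z\qquad\text{for all }t,\lambda,j.
\end{equation}
In this case there are unique numbers $\ell_{t,\lambda,j}$ with
\begin{equation}\label{eq:branch}
\exp(2\pi i\ell_{t,\lambda,j})=\lambda,\qquad \beta_{t,\lambda,j}-1<\operatorname{Re}\ell_{t,\lambda,j}<\alpha_{t,\lambda,j}.
\end{equation}
At each jump we join $\det a(t-)$ to $\det a(t+)$ by the path
\begin{equation}\label{eq:fill}
x\mapsto\det a(t-)\exp\Big(-2\pi ix\sum_{\lambda,j}\ell_{t,\lambda,j}\Big),\qquad0\le x\le1.
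\end{equation}
This turns $\det a$ into a closed curve in $\C\setminus\{0\}$, whose winding number we denote by $\wind_Wa$. Our main result is the following.

\begin{TheoremLetter}\label{thm:A}
Let $\pp\in LH(\T)$ and $W\in\calA_\pp$, and let $a\in PC$ satisfy $WaW^{-1}\in L^\infty$. For the operator $T_a$ on $H^\pp_W$, the following are equivalent:
\begin{enumerate}[(i)]
\item $T_a$ is Fredholm;
\item $a$ is nonsingular and $T_a$ has closed range;
\item $a$ is nonsingular and nonresonant.
\end{enumerate}
In this case $\ind T_a=-\wind_Wa$.
\end{TheoremLetter}

The assumption $WaW^{-1}\in L^\infty$ is equivalent to the boundedness of $T_a$, and $a$ may have infinitely many jumps. We derive Theorem~\ref{thm:A} from a two-weight result, in which we also find the kernel. It is stated in terms of the classical factorization of $a$ in unweighted $L^q$, recalled in Theorem~\ref{thm:classical}.

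\begin{TheoremLetter}\label{thm:B}
Let $\pp\in LH(\T)$, let $a\in PC$ be nonsingular, and suppose that $W,Wa\in\calA_\pp$. Then $T_a:H^\pp_{Wa}\to H^\pp_W$ is Fredholm if and only if it has closed range, if and only if $a$ is nonresonant. In this case $\ind T_a=-\wind_Wa$.

Moreover, let $a=a_-\operatorname{diag}(\zeta^{\kappa_i})a_+$ be a factorization in $L^q$, where $q>1$ is noncritical and sufficiently close to $1$. Let $S_t$ be the space of $c\in\C^d$ such that $|Waa_+^{-1}c|$ belongs to $L^\pp$ near $t$. Then $S_t=\C^d$ for all but finitely many $t$ and, whether or not $T_a$ is Fredholm,
\[
\ker T_a=\{a_+^{-1}h:\ h\in\C[\zeta]^d,\ \deg h_i<-\kappa_i,\ h(t)\in S_t\text{ for all }t\in\T\}.
\]
\end{TheoremLetter}

For scalar symbols we obtain the matrix-weighted form of Spitkovsky's theorem. Let $w_1\ge\dots\ge w_d$ be the eigenvalues of $(W^*W)^{1/2}$, and let $\alpha_{t,j}\le\beta_{t,j}$ be the indices \eqref{eq:indices} of the function $s(r)=\|\chi_{I_t(r)}w_j\|_{L^\pp}$.

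\begin{TheoremLetter}\label{thm:C}
Let $\pp\in LH(\T)$, let $W\in\calA_\pp$, and let $a$ be a piecewise continuous scalar function. Then $T_a$ is Fredholm on $H^\pp_W$ if and only if it is Fredholm on each of the scalar spaces $H^\pp_{w_j}$, and its index is then the sum of the $d$ scalar indices. The essential spectrum of $T_a$ on $H^\pp_W$ is the union of the essential range of $a$ and the horns
\[
\Big\{z\neq a(t\pm):\ \frac1{2\pi}\arg\frac{a(t-)-z}{a(t+)-z}\in[\alpha_{t,j},\beta_{t,j}]+\Z\Big\},\qquad t\in\T,\ 1\le j\le d.
\]
\end{TheoremLetter}

The proof of Theorem~\ref{thm:B} has three parts. First, we find a substitute for the compactness of commutators. An operator that is bounded for $W$ and small for the scalar weights $w_j$ is almost strictly triangular with respect to the eigenvectors of $W$, so its $d$th power is small. This gives an estimate away from the jumps that is uniform in the scale. Second, we rescale at a jump and normalize by the reducing operators. The limit problems are block triangular. We have no information on their off-diagonal blocks, but the diagonal blocks have constant coefficients, and a Liouville theorem for these proves that \eqref{eq:nonres} is sufficient. This part is in the spirit of the method of limit operators, see \cite{BKR}. Third, for necessity we must deal with the fact that a triangular operator can be invertible although its diagonal blocks are not. We exclude this by comparing the weighted solutions with the unweighted factorization across all scales. Our results are confined to the circle; we do not treat the Carleson curves of \cite{BK}.

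Section~\ref{sec:prelim} collects the known results that we use. In Section~\ref{sec:weights} we prove the required properties of $\calA_\pp$ weights, including the triangularity lemma. Section~\ref{sec:RH} contains the estimates for the Riemann--Hilbert problem associated with $T_a$, and Section~\ref{sec:rescale} the analysis of its rescalings. Theorems~\ref{thm:A}, \ref{thm:B}, and~\ref{thm:C} are proved in Section~\ref{sec:main}.

We write $|\cdot|$ for the Euclidean norm, the operator norm, and arc length, $\DD$ for the unit disc, and $\mathrm{d}A$ for area measure. The standard basis of $\C^d$ is $(e_i)$, and $Q=\Id-P$. We write $A\lesssim B$ if $A\le CB$, and $A\approx B$ if $A\lesssim B\lesssim A$. Unless stated otherwise, constants depend only on the fixed data: the exponents, the weight, the symbol, and the point $t$ under consideration.

\section{Preliminaries}\label{sec:prelim}

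We write $\pp\in LH(\T)$ if $p:\T\to(1,\infty)$ satisfies
\[
|p(\zeta)-p(\tau)|\le\frac{C}{\log(e+|\zeta-\tau|^{-1})}.
\]
Then $1<p_-:=\min p\le p_+:=\max p<\infty$. The norm $\|f\|_{L^\pp}$ is the infimum of all $\kappa>0$ for which the modular $\int_\T|f/\kappa|^{p(\zeta)}|\mathrm{d}\zeta|$ is at most $1$. We freely use the relations between norm and modular, H\"older's inequality, duality, and the density of bounded functions, see \cite{CF}.

Let $\D=\{2^{-k}:k\ge1\}$. Near a point $t\in\T$ we use the coordinate $\zeta=te^{iz}$, in which $\DD$ corresponds to $\operatorname{Im}z>0$. For $r\in\D$ we set
\[
\Omega(r)=\{te^{iz}:r/2<|z|<2r\},\qquad\Gamma(r)=\Omega(r)\cap\T.
\]

\begin{lemma}\label{lem:annuli}
Let $\pp\in LH(\T)$ and $t\in\T$. Uniformly in $r_1\in\D$,
\[
\|\chi_{I_t(r_1)}f\|_{L^\pp}^{p(t)}\lesssim\sum_{r\in\D,\,r\le r_1}\|\chi_{\Gamma(r)}f\|_{L^\pp}^{p(t)}\lesssim\|f\|_{L^\pp}^{p(t)}.
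\]
\end{lemma}

\begin{proof}
If $0\le x\le1$, $u,u'\ge1$, and $|u-u'|\le C/k$, then $x^u\le e^Cx^{u'}+e^{-k}$; consider the cases $x\ge e^{-k}$ and $x<e^{-k}$. On $\Gamma(2^{-k})$ we have $|p-p(t)|\le C/k$. Hence, if the norm $x_k$ of $\chi_{\Gamma(2^{-k})}f$ is at most $1$, then its modular $y_k$ satisfies $y_k\lesssim x_k^{p(t)}+e^{-k}$ and $x_k^{p(t)}\lesssim y_k+e^{-k}$. To prove either inequality, normalize its right-hand side to be $1$ and sum over $k$, using that the sets $\Gamma(r)$ have overlap at most $2$.
\end{proof}

Given a nonsingular $a\in PC$, we call $q\in(1,\infty)$ \emph{noncritical} if no eigenvalue of any $J_t$ has argument $2\pi/q$. All but countably many $q$ are noncritical. We define $\wind_qa$ through \eqref{eq:fill}, with $\alpha_{t,\lambda,j}=\beta_{t,\lambda,j}=1/q$ in \eqref{eq:branch}. The next theorem combines the results of Gohberg and Krupnik with Simonenko's factorization theorem.

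\begin{theorem}[{\cite[Chapter~5]{BS}, \cite[Chapters~VII and~VIII]{CG}}]\label{thm:classical}
Let $a\in PC$ be nonsingular and let $q$ be noncritical. Then $T_a$ is Fredholm on $H^q(\T;\C^d)$ with index $-\wind_qa$. Moreover, $a=a_-\operatorname{diag}(\zeta^{\kappa_i})a_+$ with $\kappa_i\in\Z$, where the entries of $a_+^{-1}$ and $\overline{a_-}$ belong to $H^q$, and those of $a_+$ and $\overline{a_-^{-1}}$ belong to $H^{q'}$.
\end{theorem}

We need the following form of the Perron--Lettenmeyer theorem on asymptotically autonomous systems.

\begin{lemma}\label{lem:ode}
Let $\Phi:(0,1)\to GL_d(\C)$ be smooth with $r\Phi'(r)\Phi(r)^{-1}\to-L$ as $r\to0$. Let $\Pi_\theta$ be the spectral projection of $L$ for the eigenvalues with real part $\theta$, and let $S\subseteq\C^d$ be a subspace. Then there are decompositions $\C^d=\bigoplus_\theta Y_\theta$ and $Y_\theta=S_\theta\oplus U_\theta$ with $S=\bigoplus_\theta S_\theta$ such that, as $r\to0$,
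\[
\Phi(r)Y_\theta\to\ran\Pi_\theta,\qquad|\Phi(r)c|=r^{-\theta+o(1)}|c|\quad\text{uniformly in }c\in Y_\theta.
\]
\end{lemma}

\begin{proof}
The functions $u(\tau)=\Phi(e^{-\tau})c$ solve $u'=(L+o(1))u$. We use the roughness theorem for exponential dichotomies \cite[Lectures~2 and~4]{Co} on the half-lines $[\tau_0,\infty)$, $\tau_0\to\infty$. It gives the following. Let $\gamma$ differ from all $\theta$, and let $\mathcal F_\gamma=\{c:|\Phi(r)c|=O(r^{-\gamma})\}$. Then $\Phi(r)\mathcal F_\gamma\to\bigoplus_{\theta<\gamma}\ran\Pi_\theta$, and $\Phi(r)Y\to\bigoplus_{\theta>\gamma}\ran\Pi_\theta$ for every complement $Y$ of $\mathcal F_\gamma$.

For small $\delta>0$, let $S_\theta$ be a complement of $S\cap\mathcal F_{\theta-\delta}$ in $S\cap\mathcal F_{\theta+\delta}$, and extend it to a complement $Y_\theta$ of $\mathcal F_{\theta-\delta}$ in $\mathcal F_{\theta+\delta}$. As $Y_\theta$ lies both in $\mathcal F_{\theta+\delta}$ and in a complement of $\mathcal F_{\theta-\delta}$, every limit of $\Phi(r)Y_\theta$ lies in $\ran\Pi_\theta$, and the dimensions agree. Finally, for fixed $\rho$ we have $\Phi(\rho r)\Phi(r)^{-1}\to\rho^{-L}$. On $\ran\Pi_\theta$ this limit multiplies lengths by $\rho^{-\theta}$, up to a factor $C(1+|\log\rho|)^d$. Iterating with arbitrarily small $\rho$ gives the growth rate.
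\end{proof}

\begin{lemma}\label{lem:normal}
Let $\Delta$ be a disc centered on $\R$ and let $1<q<\infty$. Let $u_n$ be holomorphic in $\Delta\setminus\R$, with boundary values $u_{n,\pm}$ from above and below attained in $L^q_{\mathrm{loc}}$. Suppose that $(u_n)$ is bounded in $L^1(\Delta)$ and that the jumps $u_{n,+}-u_{n,-}$ are bounded in $L^q(\Delta\cap\R)$. Then a subsequence converges to some $u$, locally uniformly in $\Delta\setminus\R$ and in $L^1_{\mathrm{loc}}(\Delta)$. If the jumps tend to $0$ in measure, then $u$ is holomorphic in $\Delta$ and, along this subsequence, $u_{n,\pm}\to u$ in measure.
\end{lemma}

\begin{proof}
Fix $1<q_1<q$. Let $v_n$ be the Cauchy integral of the jump $g_n$ over $\Delta\cap\R$, so that $|v_n(z)|\lesssim\|g_n\|_{L^{q_1}}|\operatorname{Im}z|^{-1/q_1}$. By Morera's theorem the functions $u_n-v_n$ are holomorphic in $\Delta$, and they are bounded in $L^1(\Delta)$. The first claim follows from Montel's theorem and dominated convergence. If $g_n\to0$ in measure, then $g_n\to0$ in $L^{q_1}$. Thus $v_n\to0$, and $v_{n,\pm}\to0$ in $L^{q_1}$ by the theorem of M.~Riesz.
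\end{proof}

\section{\texorpdfstring{$\calA_\pp$}{Ap(.)} weights on the circle}\label{sec:weights}

Throughout, $\pp\in LH(\T)$. A \emph{matrix weight} is a measurable map $W:\T\to GL_d(\C)$ with $|W|\in L^\pp$ and $|W^{-1}|\in L^\cpp$. The space $L^\pp_W$ of $\C^d$-valued functions and its dual have the norms
\[
\|f\|_W=\||Wf|\|_{L^\pp},\qquad\|g\|_*=\||(W^*)^{-1}g|\|_{L^\cpp}.
\]
These depend only on $(W^*W)^{1/2}$, so we need not require $W$ to be Hermitian. We have $L^\infty\subseteq L^\pp_W\subseteq L^1$, and trigonometric polynomials are dense. We set $H^\pp_W=L^\pp_W\cap H^1$.

We write $W\in\calA_\pp$ if the operators $f\mapsto\avg fI\chi_I$ are bounded on $L^\pp_W$ uniformly over all arcs $I\subseteq\T$. By \cite[Theorem~4.1]{CP}, the corresponding property on the line is the $\calA_\pp$ condition of \cite{CP,NP}. By John's theorem, every arc has a positive definite reducing operator $R_I$ with $|R_Iv|\approx_d\|\chi_Iv\|_W$. If $W\in\calA_\pp$, then the averages are also bounded on the dual space, and
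\begin{equation}\label{eq:avg}
|R_I\avg fI|\lesssim\|\chi_If\|_W,\qquad\|\chi_Iv\|_*\lesssim|I|\,|R_I^{-1}v|,
\end{equation}
where the second inequality is the dual of the first.

The next lemma is a form of the reverse H\"older inequality; compare \cite[Lemma~5.1]{NP}. The use of $A_\infty$ in its proof follows \cite{CFN}.

\begin{lemma}\label{lem:rh}
Let $W\in\calA_\pp$. For all sufficiently small $\eps>0$, all arcs $I'\subseteq I$, all $t\in\T$, and all $0<r\le1$,
\begin{gather}
\avg{|R_If|^{1/(1-\eps)}}{I}^{1-\eps}\lesssim\|\chi_If\|_W\lesssim\avg{|R_If|^{1/\eps}}{I}^{\eps},\label{eq:rh}\\
(|I'|/|I|)^{1-\eps}|R_Iv|\lesssim|R_{I'}v|\lesssim(|I'|/|I|)^{\eps}|R_Iv|,\label{eq:power}\\
\Big\|\frac{r}{r+|\zeta-t|}\,v\Big\|_W\lesssim\|\chi_{I_t(r)}v\|_W.\label{eq:tail}
\end{gather}
\end{lemma}

\begin{proof}
Normalize $v\in\C^d$ by $\|v\|_W=1$ and let $\mathrm{d}\nu=|Wv|^{p(\zeta)}|\mathrm{d}\zeta|$. Averaging $\chi_Ev$ gives $|E|\,\|\chi_Iv\|_W\lesssim|I|\,\|\chi_Ev\|_W$ for $E\subseteq I$. In particular, $|E|\lesssim\|\chi_Ev\|_W\le1$. If $E\subseteq I$ and $|E|\ge|I|/2$, then log-H\"older continuity shows that $\|\chi_Ev\|_W^{p(\zeta)}\approx\|\chi_Ev\|_W^{p(\tau)}$ for $\zeta,\tau\in I$. Hence
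\[
\nu(E)\approx\|\chi_Ev\|_W^{p(\tau)}\gtrsim\|\chi_Iv\|_W^{p(\tau)}\approx\nu(I).
\]
So $\nu\in A_\infty$ uniformly in $v$, and by \cite{CoF} there is a $\delta>0$ with $\nu(E)\lesssim(|E|/|I|)^\delta\nu(I)$ for all $E\subseteq I$. Since the modular of $\chi_EWv/\|\chi_Iv\|_W$ is comparable to $\nu(E)/\nu(I)$, we get
\[
\|\chi_Ev\|_W\lesssim(|E|/|I|)^{\delta/p_+}\|\chi_Iv\|_W.
\]
Let $\eps<\delta/p_+$. Splitting a scalar function $h$ into dyadic level sets and using Chebyshev's inequality, we obtain
\[
\|\chi_Ihv\|_W\lesssim\avg{|h|^{1/\eps}}{I}^\eps\|\chi_Iv\|_W.
\]
Taking $v=R_I^{-1}e_i$ and summing over $i$ proves the second inequality in \eqref{eq:rh}. For small $\eps$, the same argument in the dual space and \eqref{eq:avg} give $\|\chi_IhR_Ie_i\|_*\lesssim|I|\avg{|h|^{1/\eps}}{I}^\eps$. The first inequality in \eqref{eq:rh} follows by duality. Now \eqref{eq:power} is the case $f=\chi_{I'}v$, and \eqref{eq:tail} follows from \eqref{eq:power} by summing over the arcs $I_t(2^kr)$.
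\end{proof}

\begin{lemma}\label{lem:P}
If $W\in\calA_\pp$, then $P$ is bounded on $L^\pp_W$.
\end{lemma}

\begin{proof}
By \cite[Theorem~A]{NP}, the Hilbert transform is bounded on $L^{\tilde p(\cdot)}_{\tilde W}(\R;\C^d)$ whenever $\tilde W\in\calA_{\tilde p(\cdot)}$ and $\tilde p$ is log-H\"older continuous locally and at infinity, with $1<\tilde p_-\le\tilde p_+<\infty$. We transfer this result. Let $c(x)=(x-i)/(x+i)$. The exponent $\tilde p=p\circ c$ has the required properties. The map $Uf(x)=(x+i)^{-1}f(c(x))$ is an isometry from $L^\pp_W$ onto $L^{\tilde p(\cdot)}_{\tilde W}$, where $\tilde W=|x+i||c'|^{1/\tilde p}\,W\circ c$. On $L^2$ it is a multiple of a unitary that intertwines the two Riesz projections.

It remains to bound the averages over intervals $J\subset\R$. The function $|J|^{-1/2}\chi_J$ is dominated by a constant times the modulus of a normalized reproducing kernel, and $U$ preserves such kernels up to constants. So the average over $J$ corresponds to an operator $f\mapsto h\int_\T\bar hf$ with $|h|\lesssim r^{1/2}/(r+|\zeta-t|)$ for some $t$ and $r\le1$. With $I=I_t(r)$, \eqref{eq:tail} in both norms and \eqref{eq:avg} give
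\[
\Big\|h\int_\T\bar hf\Big\|_W\lesssim r^{-1/2}\Big|R_I\int_\T\bar hf\Big|\lesssim r^{-1}\|f\|_W\sum_i\|\chi_IR_Ie_i\|_*\lesssim\|f\|_W.\qedhere
\]
\end{proof}

We next consider the eigenvalues $w_1\ge\dots\ge w_d$ of $(W^*W)^{1/2}$. For related results with constant exponents, see \cite{Bo,Go}.

\begin{lemma}\label{lem:eigen}
If $W\in\calA_\pp$, then each $w_j$ is a scalar $\calA_\pp$ weight, and $\|\chi_Iw_j\|_{L^\pp}$ is comparable to the $j$th largest eigenvalue $s_j$ of $R_I$.
\end{lemma}

\begin{proof}
By the min-max principle, $w_j\le|WR_I^{-1}|s_j$ and $s_j\le|(W^*)^{-1}R_I|w_j$. Estimating operator norms by sums over columns and using \eqref{eq:avg}, we get
\[
\|\chi_Iw_j\|_{L^\pp}\lesssim s_j,\qquad\|\chi_Iw_j^{-1}\|_{L^\cpp}\lesssim|I|/s_j.
\]
Both assertions now follow from H\"older's inequality.
\end{proof}

The following lemma is our substitute for the compactness of commutators.

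\begin{lemma}\label{lem:nil}
Let $K$ be a linear map from $L^1(\T;\C^d)$ to measurable functions. Suppose that $K$ has norm at most $M$ on $L^\pp_W$, and norm at most $\delta\le1$ on each of the spaces $L^\pp_{w_j\Id}$. Then $\|K^d\|_{L^\pp_W\to L^\pp_W}\le C(d,M)\delta$.
\end{lemma}

\begin{proof}
Write $W^*W=\sum_iw_i^2\pi_i$, with measurable and mutually orthogonal rank one projections $\pi_i(\zeta)$. Multiplication by $\pi_i$ is a contraction on $L^\pp_W$. If $i\ge j$, then $w_i\le w_j$, and so
\[
\|\pi_iK\pi_jf\|_W\le\|K\pi_jf\|_{w_j\Id}\le\delta\|\pi_jf\|_{w_j\Id}\le\delta\|f\|_W.
\]
Thus $K$ differs from $K_0=\sum_{i<j}\pi_iK\pi_j$ by an operator of norm at most $d^2\delta$. Since $K_0^d=0$, the claim follows by expanding $K^d$.
\end{proof}

\section{The Riemann--Hilbert operator}\label{sec:RH}

From here until the end of the proof of Theorem~\ref{thm:B}, $a\in PC$ is nonsingular and $W,Wa\in\calA_\pp$. We denote the reducing operators of $Wa$ by $R'_I$. We fix an $\eps\in(0,1/2)$ for which Lemma~\ref{lem:rh} holds for both weights, and a noncritical $q$ with $1-\eps<1/q<1$.

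Let $\calE$ be the space of $\C^d$-valued holomorphic functions $F$ on $\C\setminus\T$ such that $F(\zeta)$ and, for some $N$, $\zeta^NF(1/\zeta)$ belong to $H^q(\DD)$. Near $\T$ such functions are $O(\operatorname{dist}(\zeta,\T)^{-1/q})$. We denote the inner and outer boundary values by $F_+$ and $F_-$, and set
\[
AF=aF_+-F_-.
\]
Let $\calH$ be the space of $F\in\calE$ with $F(\infty)=0$ and $\|F\|:=\|aF_+\|_W+\|F_-\|_W<\infty$. Since $L^\pp_W,L^\pp_{Wa}\subseteq L^q$, we have $\calH\cong H^\pp_{Wa}\oplus QL^\pp_W$. For $A:\calH\to L^\pp_W$, the map $F\mapsto F_+$ identifies $\ker A$ with $\ker T_a$, and $\ran A=\ran T_a\oplus QL^\pp_W$. It is therefore enough to study $A$.

\begin{lemma}\label{lem:local}
There is a $\delta_0>0$ with the following property. Let $I=I_\tau(r)$ and $2I=I_\tau(2r)$ with $r\le1/4$, and suppose that $|a-a_0|\le\delta_0$ a.e.\ on $2I$ for a constant matrix $a_0$. Let $B=\{\tau e^{i(x+iy)}:|x|,|y|<2r\}$. Then every $F\in\calE$ satisfies
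\[
\|\chi_IF_-\|_W+\|\chi_IaF_+\|_W\lesssim\|\chi_{2I}AF\|_W+\frac1{r^2}\int_{B\setminus\DD}|R_IF|\dd A+\frac1{r^2}\int_{B\cap\DD}|R'_IF|\dd A.
\]
In particular, the left-hand side is finite if $\chi_{2I}AF\in L^\pp_W$.
\end{lemma}

\begin{proof}
Take $\phi\in C_c^\infty(-2,2)$ with $\phi=1$ on $[-1,1]$, and define the usual almost analytic cutoff
\[
\psi(\tau e^{i(x+iy)})=\big(\phi(x/r)+i(y/r)\phi'(x/r)\big)\phi(y/r).
\]
It is supported in $B$, and $|\bar\partial\psi(\xi)|\lesssim r^{-2}\operatorname{dist}(\xi,\T)$. Let $E_+$ and $E_-$ be the integrals of $F(\xi)\bar\partial\psi(\xi)/(\pi(\zeta-\xi))$ with respect to $\mathrm{d}A(\xi)$ over $B\cap\DD$ and $B\setminus\DD$, respectively. They are continuous functions of $\zeta$, since $F\bar\partial\psi$ is bounded. By the estimate for $\bar\partial\psi$, on $\T$ we have
\begin{equation}\label{eq:E}
|R'_IE_+|\lesssim\frac1{r^2}\int_{B\cap\DD}|R'_IF|\dd A,\qquad|R_IE_-|\lesssim\frac1{r^2}\int_{B\setminus\DD}|R_IF|\dd A.
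\end{equation}
The function $\psi F-E_+$ belongs to $H^q(\DD)$, while $E_+$ is holomorphic outside $\overline\DD$ and vanishes at infinity. Hence $Q(\psi F_+)=E_+$. In the same way, $P(\psi F_-)=E_-$.

Let $u=\psi F_-\in L^q$ and $g=\psi AF$; we may assume that $g\in L^\pp_W$. Then $Qa^{-1}(u+g)=E_+$. Writing $u=Pu+Qu$, we find that $u=h+Ku$, where
\[
h=\chi_{2I}(E_-+aE_+-aQa^{-1}g),\qquad K=\chi_{2I}(Q-aQa^{-1})\chi_{2I}.
\]
By Lemma~\ref{lem:P} for $W$ and $Wa$, both $Q$ and $aQa^{-1}$ are bounded on $L^\pp_W$. So the norm of $K$ on $L^\pp_W$ is bounded independently of $I$. Also, by \eqref{eq:rh} and \eqref{eq:E}, $\|h\|_W$ is bounded by the right-hand side of the desired inequality.

On the other hand, $K=\chi_{2I}[Q,a-a_0]a^{-1}\chi_{2I}$. By Lemmas~\ref{lem:P} and~\ref{lem:eigen}, its norm is $O(\delta_0)$ on each $L^\pp_{w_j\Id}$, and also on $L^q$. By Lemma~\ref{lem:nil} we can choose $\delta_0$ so that $K^d$ has norm at most $1/2$ on $L^\pp_W$ and $K$ has norm at most $1/2$ on $L^q$. Then $\sum_{k\ge0}K^kh$ converges in $L^\pp_W$ with norm $O(\|h\|_W)$, and it converges to $u$ in $L^q$. This bounds $\chi_IF_-$, and hence $\chi_IaF_+=\chi_I(F_-+AF)$.
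\end{proof}

We fix this $\delta_0$ and define the finite set
\[
\Sigma=\{t\in\T:|a(t+)-a(t-)|\ge\delta_0\}.
\]
Lemma~\ref{lem:local} applies to a small arc around any $t\notin\Sigma$. For any $t$ and small $r\in\D$, it also applies to a bounded number of arcs of radius $r/32$ that cover $\Gamma(r)$. Their boxes $B$ lie in $\Omega(r/2)\cup\Omega(r)\cup\Omega(2r)$, and by \eqref{eq:power} their reducing operators define norms equivalent to those for $I_t(r)$.

Now fix $t\in\T$, and write $R(r)$ and $R'(r)$ for the reducing operators on $I_t(r)$. We measure the size of $F\in\calE$ at scale $r\in\D$ by
\begin{align*}
\mu(F,r)={}&\|\chi_{\Gamma(r)}F_-\|_W+\|\chi_{\Gamma(r)}aF_+\|_W\\
&+\frac1{r^2}\int_{\Omega(r)\setminus\DD}|R(r)F|\dd A+\frac1{r^2}\int_{\Omega(r)\cap\DD}|R'(r)F|\dd A.
\end{align*}

\begin{lemma}\label{lem:carleson}
For $F\in\calH$ we have $\sum_{r\in\D}\mu(F,r)^{p(t)}\lesssim\|F\|^{p(t)}$.
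\end{lemma}

\begin{proof}
The first two terms are handled by Lemma~\ref{lem:annuli}. For the third, write $F$ as the Cauchy integral of $F_-$ and note that $r^{-2}\int_{\Omega(r)}|\tau-\xi|^{-1}\dd A(\xi)\lesssim(r+|\tau-t|)^{-1}$. By \eqref{eq:rh} and \eqref{eq:power}, this term is at most a constant times
\[
\int_\T\frac{|R(r)F_-(\tau)|}{r+|\tau-t|}|\mathrm{d}\tau|\lesssim r^\eps\|F\|+\sum_{r'\in\D}\min\Big\{\frac r{r'},\frac{r'}r\Big\}^\eps\|\chi_{\Gamma(r')}F_-\|_W.
\]
Now apply Young's inequality and Lemma~\ref{lem:annuli}. The fourth term is estimated in the same way, with the weight $Wa$.
\end{proof}

The Fredholm property will be used only through the following growth estimate and a final count of dimensions.

\begin{lemma}\label{lem:growth}
Suppose that $A:\calH\to L^\pp_W$ is Fredholm. Let $\Psi$ be a $d\times d$ matrix function with columns in $\calE$ such that $a\Psi_+=\Psi_-$. Suppose that $\Psi_-c\in L^\pp_W$ and $\Psi_-c/(\zeta-t)\notin L^\pp_W$ for all $c\ne0$, and set $V(r)=R(r)\Psi(te^r)$. Then there are $r_1>0$ and $0<\eta\le1/2$ such that for $r,\rho\in\D$ with $r\le r_1$ the matrix $V(r)$ is invertible and
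\[
\mu(\Psi c,r)\approx|V(r)c|,\qquad\rho^{1-\eta}|V(r)c|\lesssim|V(\rho r)c|\lesssim\rho^\eta|V(r)c|.
\]
The constants may depend on $\Psi$.
\end{lemma}

\begin{proof}
The seminorm $\sup_{|\zeta|\le1/2}|F(\zeta)|$ is a norm on the finite-dimensional space $\ker A$. As $A$ has closed range,
\begin{equation}\label{eq:apriori}
\|F\|\lesssim\|AF\|_W+\sup_{|\zeta|\le1/2}|F(\zeta)|,\qquad F\in\calH.
\end{equation}
Let $|c|=1$, $v(r)=|V(r)c|$, and $k_\pm(\zeta)=r/(\zeta-te^{\pm r})$. Then $|k_+|$ on $\overline\DD$ and $|k_-|$ outside $\DD$ are comparable to $r/(r+|\zeta-t|)$. The polynomial parts $h_\pm$ of $k_\pm\Psi c$ at infinity have bounded degree and coefficients of size $O(r)$.

Define $F\in\calH$ as $k_+\Psi c$ in $\DD$ and as $k_+(\Psi-\Psi(te^r))c-h_+$ outside. Then $AF=k_+\Psi(te^r)c+h_+$. Hence \eqref{eq:apriori} and \eqref{eq:tail} give $\|k_+\Psi_-c\|_W\lesssim v(r)+r$. By the hypothesis, Fatou's lemma, and compactness of the unit sphere, $r^{-1}\|k_+\Psi_-c\|_W\to\infty$ uniformly in $c$. Thus there is an $r_1$ such that
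\[
\|k_+\Psi_-c\|_W+r\lesssim v(r),\qquad r\le r_1.
\]
In particular, $V(r)$ is invertible.

Next, let $\tilde F\in\calH$ equal $k_+\Psi c$ in $\DD$ and $k_-\Psi c-h_-$ outside, so that $\|\tilde F\|\lesssim v(r)$. The polynomial contributes $O(r(r')^\eps)$ to $\mu(\tilde F,r')$. By Lemma~\ref{lem:carleson} and the mean value property at $te^r\in\Omega(r)$,
\[
\sum_{r'\in\D}\big(\min\{1,r/r'\}\,\mu(\Psi c,r')\big)^{p(t)}\lesssim v(r)^{p(t)}\lesssim\mu(\Psi c,r)^{p(t)}.
\]
Therefore $\mu(\Psi c,r)\approx v(r)$, and
\[
\sum_{r'\le r}v(r')^{p(t)}\lesssim v(r)^{p(t)},\qquad\sum_{r\le r'\le r_1}\Big(\frac{v(r')}{r'}\Big)^{p(t)}\lesssim\Big(\frac{v(r)}r\Big)^{p(t)}.
\]
Each of these sums decreases by a fixed factor when its term $r'=r$ is removed. Iterating, we obtain $v(\rho r)\lesssim\rho^\eta v(r)$ and $v(r)/r\lesssim\rho^\eta v(\rho r)/(\rho r)$ for some $\eta>0$.
\end{proof}

\section{Rescaling at a jump}\label{sec:rescale}

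We keep $t$ fixed and drop it from the notation. Let $\Pi_\lambda$ be the spectral projections of $J$. Let $L$ be the polynomial in $J$ with $e^{2\pi iL}=J$ whose eigenvalue on $\ran\Pi_\lambda$ has real part
\[
\theta_\lambda\in(1/q-1,1/q).
\]
Set $b(r)=\avg a{I^+(r)}$, so that $b(r)\to a(t+)$. Unlike the limits $a(t\pm)$, these averages are compatible with the weights.

\begin{lemma}\label{lem:compatible}
For small $r$ and all $v\in\C^d$,
\[
|R(r)b(r)v|\approx|R'(r)v|,\qquad|R(r)J(r)v|+|R(r)\Pi_\lambda(r)v|\lesssim|R(r)v|.
\]
\end{lemma}

\begin{proof}
We omit the argument $r$. By \eqref{eq:avg} and \eqref{eq:power}, the matrices $R\avg a{I^\pm}(R')^{-1}$ and $R'\avg{a^{-1}}{I^+}R^{-1}$ are bounded. Hence $RJ(r)R^{-1}$ is bounded. The product of the determinants of $Rb(R')^{-1}$ and $R'\avg{a^{-1}}{I^+}R^{-1}$ tends to $1$, so the first matrix has a bounded inverse by Cramer's rule. Likewise, $R(z-J(r))^{-1}R^{-1}$ is bounded for $z$ on a small fixed circle around $\lambda$, since $\det(z-J(r))$ stays away from $0$ there. Integration over this circle bounds $R\Pi_\lambda(r)R^{-1}$.
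\end{proof}

Let $r_n\to0$ in $\D$. In what follows we pass to subsequences without changing notation. Only countably many sequences are involved, so a diagonal argument applies. We may assume that all ratios of eigenvalues of $R(r_n)$ converge in $[0,\infty]$. Grouping the eigenvalues of comparable size, we obtain matrices
\[
D_n=\sum_m\sigma_m^nE_m^n,\qquad\sigma^n_m/\sigma^n_{m+1}\to\infty,
\]
where the $E^n_m$ are spectral projections of $R(r_n)$, such that $R(r_n)D_n^{-1}$ and its inverse are bounded. We may assume that $E_m^n\to E_m$. Set $Z_m=\ran E_m$ and $Z_{<m}=\bigoplus_{m'<m}Z_{m'}$. Blocks of matrices refer to the decomposition $\C^d=\bigoplus_mZ_m$, and $B^{(m)}$ denotes the $m$th diagonal block of $B$.

By \eqref{eq:power}, we may assume that $R(\rho r_n)D_n^{-1}$ converges to an invertible matrix $\hat R(\rho)$ for each $\rho\in2^\Z$. We equip $Z_m$ with the Hilbert space norms
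\[
N_{m,\rho}(v)=\min_{u\in Z_{<m}}|\hat R(\rho)(v+u)|.
\]

We call a sequence of matrices $(B_n)$ \emph{tame} if both $B_n$ and $D_nB_nD_n^{-1}$ are bounded. We then assume that $B_n\to B$ and $D_nB_nD_n^{-1}\to\hat B$. Conjugation by $D_n$ multiplies $E^n_mB_nE^n_{m'}$ by $\sigma^n_m/\sigma^n_{m'}$. So $B$ is block lower triangular, $\hat B$ is block upper triangular, and $\hat B^{(m)}=B^{(m)}$. In particular, $\hat B$ maps $v+Z_{<m}$ into $B^{(m)}v+Z_{<m}$ for $v\in Z_m$. It follows that
\begin{equation}\label{eq:tame}
|R(\rho'r_n)B_nR(\rho r_n)^{-1}|\le M\ \text{ for large }n\quad\Longrightarrow\quad N_{m,\rho'}(B^{(m)}v)\le MN_{m,\rho}(v).
\end{equation}

By Lemma~\ref{lem:compatible}, the sequences $J(\rho r_n)$, $\Pi_\lambda(\rho r_n)$, and $b(\rho r_n)b(r_n)^{-1}$ are tame, with limits $J$, $\Pi_\lambda$, and $\Id$. Thus $J$ is block lower triangular, and $L^{(m)}$ and $\Pi_\lambda^{(m)}$ are fixed polynomials in $J^{(m)}$. By \eqref{eq:tame}, these three operators are bounded for $N_{m,\rho}$, uniformly in $\rho$.

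Let $Z_{m,\lambda}=\ran\Pi_\lambda^{(m)}$, so that $\sum_m\dim Z_{m,\lambda}=d_\lambda$. We say that $(\lambda,j)$ \emph{belongs to block $m$} if
\[
j=i+\sum_{m'<m}\dim Z_{m',\lambda}\quad\text{with }1\le i\le\dim Z_{m,\lambda}.
\]
We then let $\hat s_{\lambda,j}(\rho)$ be the $i$th largest singular value of the identity map from $(Z_{m,\lambda},|\cdot|)$ to $(Z_{m,\lambda},N_{m,\rho})$.

\begin{lemma}\label{lem:singular}
If $(\lambda,j)$ belongs to block $m$, then every limit point of $s_{\lambda,j}(\rho r_n)/\sigma_m^n$ is comparable to $\hat s_{\lambda,j}(\rho)$, with constants independent of $\rho$ and of the sequence $(r_n)$. Consequently, the limits \eqref{eq:indices} exist, and $\eps\le\alpha_{\lambda,j}\le\beta_{\lambda,j}\le1-\eps$.
\end{lemma}

\begin{proof}
Conjugating by unitaries that tend to $\Id$, we may assume that $E^n_m=E_m$. Let $\Pi_n=\Pi_\lambda(\rho r_n)$ and $\Pi^0=\bigoplus_m\Pi_\lambda^{(m)}$, and define
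\[
\Theta_n=\Pi_n\Pi^0+(\Id-\Pi_n)(\Id-\Pi^0),
\]
so that $\Pi_n\Theta_n=\Theta_n\Pi^0$. Since $\Pi^0$ commutes with $D_n$, the sequence $(\Theta_n)$ is tame. The diagonal blocks of its limits $\Theta$ and $\hat\Theta$ are identities. In particular $\det\Theta=1$, and $|\Theta^{\pm1}|$ is bounded in terms of $|\Pi_\lambda|$. Hence, for large $n$, the numbers $s_{\lambda,j}(\rho r_n)$ are comparable to the singular values of the restriction of $R(\rho r_n)\Theta_n$ to $\ran\Pi^0=\bigoplus_mZ_{m,\lambda}$. As $R(\rho r_n)\Theta_nD_n^{-1}$ tends to the invertible matrix $M=\hat R(\rho)\hat\Theta$, we may replace $R(\rho r_n)\Theta_n$ by $MD_n$.

For $v\in Z_{m,\lambda}$, let $\Delta_m(v)=\min\{|M(v+u)|:u\in\Pi^0Z_{<m}\}$. The block Cholesky decomposition gives a block upper triangular operator $\Upsilon$ on $\ran\Pi^0$, with identity diagonal blocks, such that $|Mv|^2=\sum_m\Delta_m(E_m\Upsilon v)^2$. Thus
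\[
|MD_nv|^2=\sum_m(\sigma^n_m)^2\Delta_m(E_mD_n^{-1}\Upsilon D_nv)^2,\qquad D_n^{-1}\Upsilon D_n\to\Id.
\]
So the singular values in question are, up to factors tending to $1$, those of the norms $\sigma_m^n\Delta_m$, arranged in order of increasing $m$.

It remains to compare $\Delta_m$ with $N_{m,\rho}$ on $Z_{m,\lambda}$. Since $\hat\Theta$ maps $v+Z_{<m}$ onto itself, $N_{m,\rho}(v)=\min_{u\in Z_{<m}}|M(v+u)|\le\Delta_m(v)$. Conversely, $M\Pi^0M^{-1}$ is the limit of $R(\rho r_n)\Pi_nR(\rho r_n)^{-1}$, which is bounded by Lemma~\ref{lem:compatible}. Hence $\Delta_m(v)\le|M\Pi^0(v+u)|\lesssim|M(v+u)|$ for all $u\in Z_{<m}$. This proves the first claim.

By \eqref{eq:power}, $\rho^{1-\eps}N_{m,1}\lesssim N_{m,\rho}\lesssim\rho^\eps N_{m,1}$ for $\rho\le1$. As $(r_n)$ was arbitrary, all limit points of $s_{\lambda,j}(\rho r)/s_{\lambda,j}(r)$ as $r\to0$ lie between $C^{-1}\rho^{1-\eps}$ and $C\rho^\eps$. The upper limit is submultiplicative in $\rho$ and the lower limit is supermultiplicative. Fekete's lemma completes the proof.
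\end{proof}

We can now describe the limits of approximate solutions. Powers of $z$ are taken with the principal branch.

\begin{lemma}\label{lem:blowup}
Let $F_n\in\calE$, and suppose that for every $\rho\in2^\Z$
\[
\limsup_{n\to\infty}\mu(F_n,\rho r_n)\le\omega(\rho)<\infty,\qquad\|\chi_{\Gamma(\rho r_n)}AF_n\|_W\to0.
\]
Define
\[
G_n(z)=\begin{cases}D_nb(r_n)F_n(te^{ir_nz}),&\operatorname{Im}z>0,\\ D_nF_n(te^{ir_nz}),&\operatorname{Im}z<0.\end{cases}
\]
Then a subsequence converges to a function $G$, locally uniformly in $\C\setminus\R$ and in $L^1_{\mathrm{loc}}(\C\setminus\{0\})$. If $G\ne0$ and $m$ is the largest index with $E_mG\ne0$, then there are $c_k\in Z_m$ such that
\[
E_mG(z)=\sum_{k\in\Z}z^{k-L^{(m)}}c_k,\qquad N_{m,\rho}\big(\rho^{k-L^{(m)}}\Pi_\lambda^{(m)}c_k\big)\le C_k\,\omega(\rho)
\]
for all $k$, $\lambda$, and $\rho\in2^\Z$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:compatible} and \eqref{eq:rh}, the sequence $(G_n)$ is bounded in $L^1_{\mathrm{loc}}(\C\setminus\{0\})$, and its boundary values are bounded in $L^q_{\mathrm{loc}}(\R\setminus\{0\})$. So Lemma~\ref{lem:normal} provides the subsequence. Moreover,
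\begin{equation}\label{eq:rescaled}
B_nG_{n,+}-G_{n,-}\to0\quad\text{in }L^q_{\mathrm{loc}}(\R\setminus\{0\}),
\end{equation}
where $B_n(x)=D_na(te^{ir_nx})b(r_n)^{-1}D_n^{-1}$. The functions $B_n$ are bounded in $L^1_{\mathrm{loc}}$, because $\avg{|R_Iav|}{I}\lesssim|R'_Iv|$ by \eqref{eq:rh}. Also, $a(te^{ir_nx})b(r_n)^{-1}$ converges locally uniformly to $\Id$ for $x>0$ and to $J$ for $x<0$. Hence the blocks of $B_n$ below the diagonal tend to $0$, and the diagonal blocks tend to those of $\Id$ or $J$, locally uniformly. Here blocks are taken with respect to the projections $E^n_m$.

Suppose that $E^n_{m'}G_{n,+}\to0$ locally in measure for all $m'>m$. This is vacuous for the last index. The blocks of $B_n$ above the diagonal are locally bounded in measure, so their contribution to row $m$ of \eqref{eq:rescaled} tends to $0$ locally in measure. Therefore, locally in measure,
\[
E_mG_{n,+}-E_mG_{n,-}\to0\ \text{ on }x>0,\qquad J^{(m)}E_mG_{n,+}-E_mG_{n,-}\to0\ \text{ on }x<0.
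\]
We apply Lemma~\ref{lem:normal} near the positive axis and, after multiplying by $J^{(m)}$ in the upper half-plane, near the negative axis. Since $e^{2\pi iL^{(m)}}=J^{(m)}$, it shows that $z^{L^{(m)}}E_mG(z)$ is holomorphic in $\C\setminus\{0\}$. If $E_mG=0$, it also shows that $E^n_mG_{n,+}\to0$ locally in measure, and we can pass to the index $m-1$. By descending induction we reach the largest $m$ with $E_mG\neq0$, and the $c_k$ are the Laurent coefficients of $z^{L^{(m)}}E_mG(z)$.

For this $m$ we have $G(z)\in E_mG(z)+Z_{<m}$. In the lower half-plane, $R(\rho r_n)F_n(te^{ir_nz})$ tends to $\hat R(\rho)G(z)$. In the upper half-plane, $R(\rho r_n)b(\rho r_n)F_n(te^{ir_nz})$ tends to $\hat R(\rho)\hat BG(z)$, where $\hat B$ comes from the tame sequence $b(\rho r_n)b(r_n)^{-1}$ and has identity diagonal blocks. In both cases the limit has length at least $N_{m,\rho}(E_mG(z))$. By Lemma~\ref{lem:compatible} and Fatou's lemma,
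\[
\frac1{\rho^2}\int_{\rho/2<|z|<2\rho}N_{m,\rho}(E_mG)\dd A\lesssim\omega(\rho).
\]
Finally, $\rho^{k-L^{(m)}}c_k$ is the mean of $(z/\rho)^{L^{(m)}-k}E_mG(z)$ over this annulus. The estimate follows, because $L^{(m)}$ and $\Pi_\lambda^{(m)}$ are uniformly bounded for the norms $N_{m,\rho}$.
\end{proof}

\begin{remark}\label{rem:unweighted}
Lemmas~\ref{lem:carleson}, \ref{lem:growth}, and~\ref{lem:blowup} also hold in the \emph{unweighted case} $\pp=q$, $W=\Id$, with the same space $\calE$ and the same $L$. Indeed, their proofs use the relation between $q$ and $\eps$ only through the bound $\avg{|R_If|^q}{I}^{1/q}\lesssim\|\chi_If\|_W$ and its analogue for $Wa$, and these are then trivial. In this case $R(r)=(2r)^{1/q}\Id$, there is a single block, and we can take $N_{1,\rho}=\rho^{1/q}|\cdot|$.
\end{remark}

\section{Proof of the main results}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:B}}

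We divide the proof into three propositions. With the factorization of Theorem~\ref{thm:classical}, let $\Psi_0=a_+^{-1}$ in $\DD$ and $\Psi_0=a_-\operatorname{diag}(\zeta^{\kappa_i})$ outside. Then $\Psi_0$ is invertible at every point of $\C\setminus\T$, and $a\Psi_{0,+}=\Psi_{0,-}$.

\begin{prop}\label{prop:kernel}
We have $S_t=\C^d$ for $t\notin\Sigma$. The solutions $F\in\calE$ of $AF=0$ are the functions $\Psi_0h$ with $h\in\C[\zeta]^d$. Such a solution has $F_-\in L^\pp_W$ if and only if $h(t)\in S_t$ for all $t\in\Sigma$. If $A:\calH\to L^\pp_W$ has closed range, then it is Fredholm.
\end{prop}

\begin{proof}
If $AF=0$, then $\Psi_0^{-1}F$ is of class $H^1$ on both sides of $\T$, apart from a pole at infinity, and it has no jump. So it is a polynomial. Lemma~\ref{lem:local} shows that $S_t=\C^d$ for $t\notin\Sigma$. For $t\in\Sigma$ and small $r$, the same lemma, \eqref{eq:power}, and the bound $|\Psi_0|\lesssim\operatorname{dist}(\cdot,\T)^{-1/q}$ give
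\[
\|\chi_{\Gamma(r)}(\zeta-t)\Psi_{0,-}c\|_W\lesssim r^{1+\eps-1/q}|c|.
\]
This is summable over $r\in\D$. Hence $\Psi_{0,-}(h-h(t))$ belongs to $L^\pp_W$ near $t$, which proves the membership criterion.

Since $\Psi_0h$ vanishes at infinity exactly when $\deg h_i<-\kappa_i$, we obtain the formula for $\ker T_a$ in Theorem~\ref{thm:B}. In particular, the kernel is finite-dimensional. Finally, let $q_2\ge1/\eps$ be noncritical. By \eqref{eq:rh}, $L^{q_2}$ is a dense subspace of both $L^\pp_W$ and $L^\pp_{Wa}$. By Theorem~\ref{thm:classical}, $\ran A$ contains a subspace of finite codimension in $L^{q_2}$. So the closure of $\ran A$ has finite codimension in $L^\pp_W$.
\end{proof}

\begin{prop}\label{prop:suff}
If $a$ is nonresonant, then $A:\calH\to L^\pp_W$ has closed range.
\end{prop}

\begin{proof}
Fix $t\in\Sigma$. Choose $\eta>0$ smaller than the distance from $\theta_\lambda+\Z$ to $[\alpha_{\lambda,j},\beta_{\lambda,j}]$ for all $(\lambda,j)$, and set $\omega(\rho)=\max\{\rho,1/\rho\}^\eta$. We claim that for every $\delta>0$ there are $r_\delta\in\D$ and $C_\delta$ such that
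\begin{equation}\label{eq:onescale}
\mu(F,r)\le\delta\sup_{r'\in\D}\frac{\mu(F,r')}{\omega(r'/r)}+C_\delta\sup_{r'\in\D}\frac{\|\chi_{\Gamma(r')}AF\|_W}{\omega(r'/r)}
\end{equation}
for all $F\in\calH$ and all $r\in\D$ with $r\le r_\delta$.

If not, there are $r_n\to0$ and $F_n\in\calH$ with
\[
\mu(F_n,r_n)=1,\qquad\mu(F_n,\rho r_n)\le\omega(\rho)/\delta,\qquad\|\chi_{\Gamma(\rho r_n)}AF_n\|_W\le\omega(\rho)/n.
\]
Let $G$ be the limit given by Lemma~\ref{lem:blowup}, and suppose that $G\neq0$. Then $c=\Pi^{(m)}_\lambda c_k\ne0$ for some $\lambda$ and $k$. On $Z_{m,\lambda}$ the operator $L^{(m)}$ has a single eigenvalue, so $|\rho^{k-L^{(m)}}c|=\rho^{k-\theta_\lambda+o(1)}$ as $\rho\to0$ or $\rho\to\infty$. Let $j$ be the largest index for which $(\lambda,j)$ belongs to block $m$. Then $N_{m,\rho}\ge\hat s_{\lambda,j}(\rho)|\cdot|$ on $Z_{m,\lambda}$, and therefore
\begin{equation}\label{eq:liouville}
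\hat s_{\lambda,j}(\rho)\,\rho^{k-\theta_\lambda+o(1)}\le\omega(\rho).
\end{equation}
By Lemma~\ref{lem:singular} and \eqref{eq:indices}, we have $\hat s_{\lambda,j}(\rho)\ge\rho^{\alpha_{\lambda,j}+o(1)}$ as $\rho\to\infty$, and $\hat s_{\lambda,j}(\rho)\ge\rho^{\beta_{\lambda,j}+o(1)}$ as $\rho\to0$. By the choice of $\eta$, either $\alpha_{\lambda,j}+k-\theta_\lambda>\eta$ or $\beta_{\lambda,j}+k-\theta_\lambda<-\eta$. So \eqref{eq:liouville} fails at $\infty$ or at $0$.

Thus $G=0$, and the two area integrals in $\mu(F_n,\rho r_n)$ tend to $0$ for each $\rho$. Applying Lemma~\ref{lem:local} to the arcs that cover $\Gamma(r_n)$, we conclude that $\mu(F_n,r_n)\to0$. This contradiction proves \eqref{eq:onescale}.

Raise \eqref{eq:onescale} to the power $p(t)$, replace the suprema by sums, and sum over $r\le r_\delta$. By Lemmas~\ref{lem:annuli} and~\ref{lem:carleson},
\[
\|\chi_{I_t(r_\delta)}F_-\|_W\le C\delta\|F\|+C'_\delta\|AF\|_W,
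\]
with $C$ independent of $\delta$. We do this for each $t\in\Sigma$, and cover the rest of $\T$ by finitely many arcs to which Lemma~\ref{lem:local} applies. Since $\|F\|\le2\|F_-\|_W+\|AF\|_W$, for small $\delta$ we can absorb the terms $C\delta\|F\|$. We get
\[
\|F\|\lesssim\|AF\|_W+\int_{|\zeta|<2}|F|\dd A.
\]
The embedding of $\calH$ into $L^1(\{|\zeta|<2\})$ is compact, by Montel's theorem and the bound $|F|\lesssim\|F\|\operatorname{dist}(\cdot,\T)^{-1/q}$. Hence $A$ has closed range.
\end{proof}

For the converse we first determine the behavior of the unweighted factor.

\begin{lemma}\label{lem:factor}
Let $t\in\T$ and $\Phi_0(r)=\Psi_0(te^r)$. Then $r\Phi_0'(r)\Phi_0(r)^{-1}\to-L$ as $r\to0$.
\end{lemma}

\begin{proof}
We work in the unweighted case of Remark~\ref{rem:unweighted}, where $A$ is Fredholm by Theorem~\ref{thm:classical}. If $\Psi_{0,-}c/(\zeta-t)\in L^q$, then $c/(\zeta-t)\in L^1$, so $c=0$. Thus Lemma~\ref{lem:growth} applies to $\Psi_0$. Given $r_n\to0$ in $\D$ and $v\ne0$, the functions $F_n=\Psi_0\Phi_0(r_n)^{-1}D_n^{-1}v$ therefore satisfy the hypotheses of Lemma~\ref{lem:blowup} with $\omega(\rho)=C\max\{\rho^\eta,\rho^{1-\eta}\}$. The limit satisfies $G(-i)=v$ and
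\[
G(z)=\sum_kz^{k-L}c_k,\qquad|\rho^{k+1/q-L}c_k|\le C_k\,\omega(\rho).
\]
The eigenvalues of $1/q-L$ have real parts in $(0,1)$. Letting $\rho\to\infty$ for $k\ge1$ and $\rho\to0$ for $k\le-1$, we see that $c_k=0$ unless $k=0$. So $G(-i\rho)=\rho^{-L}v$ for all $\rho>0$.

As the sequence was arbitrary, $\Phi_0(\rho r)\Phi_0(r)^{-1}\to\rho^{-L}$ as $r\to0$ in $\D$. Since the $G_n$ are holomorphic, the convergence holds together with the derivatives in $\rho$, uniformly for $1\le\rho\le2$. The claim follows by taking logarithmic derivatives.
\end{proof}

\begin{prop}\label{prop:nec}
Suppose that $A:\calH\to L^\pp_W$ is Fredholm, and let $t\in\T$. For each $(\lambda,j)$, either $\theta_\lambda<\alpha_{\lambda,j}$ or $\theta_\lambda>\beta_{\lambda,j}$. The first alternative holds for exactly $\dim S_t$ pairs.
\end{prop}

\begin{proof}
\emph{Step 1: the weighted solutions.} Apply Lemma~\ref{lem:ode} to $\Phi_0$ and $S=S_t$. Note that $\Pi_\theta=\sum_{\theta_\lambda=\theta}\Pi_\lambda$. Let $U=\bigoplus_\theta U_\theta$, and let $e_S,e_U$ be the projections of the decomposition $\C^d=S\oplus U$. Define
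\[
\Psi(\zeta)=\Psi_0(\zeta)\big(e_S+(\zeta/t-1)e_U\big)\prod_{\tau\in\Sigma\setminus\{t\}}(\zeta-\tau).
\]
By Proposition~\ref{prop:kernel}, $\Psi_-c\in L^\pp_W$ for all $c$. Suppose that $\Psi_-c/(\zeta-t)\in L^\pp_W\subseteq L^q$. Multiplying by $\Psi_{0,-}^{-1}\in L^{q'}$ shows that $e_Sc=0$. But then $e_Uc\in S$, and so $c=0$. Thus Lemma~\ref{lem:growth} applies to $\Psi$. Dropping the scalar product, which is comparable to $1$ near $t$, we set
\[
\Phi(r)=\Phi_0(r)\big(e_S+(e^r-1)e_U\big),\qquad V(r)=R(r)\Phi(r).
\]
For $\rho\in\D$ and small $r\in\D$ we obtain
\begin{equation}\label{eq:V}
\rho^{1-\eta}|V(r)c|\lesssim|V(\rho r)c|\lesssim\rho^\eta|V(r)c|,\qquad|V(r)|\lesssim r^\eta,\qquad|V(r)^{-1}|\lesssim r^{\eta-1}.
\end{equation}

\emph{Step 2: two families of projections.} Split each space $\Phi_0(r)Y_\theta$ into $\Phi_0(r)S_\theta$ and its orthogonal complement in $\Phi_0(r)Y_\theta$. Let $P^S_\theta(r)$ and $P^U_\theta(r)$ be the projections of the resulting decomposition of $\C^d$. By Lemma~\ref{lem:ode} they are bounded as $r\to0$, and $P^S_\theta(r)+P^U_\theta(r)\to\Pi_\theta$. We claim that
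\begin{equation}\label{eq:separation}
|R(r)P^S_\theta(r)|=o(r^\theta),\qquad|P^U_\theta(r)R(r)^{-1}|=o(r^{-\theta}).
\end{equation}
If $v=\Phi_0(r)c$ with $c\in S_\theta$, then $|R(r)v|=|V(r)c|\lesssim r^\eta|c|=r^{\eta+\theta+o(1)}|v|$. This proves the first estimate. For the second, write an arbitrary vector as $v=\Phi(r)c$, and let $c_\theta$ be the component of $c$ in $U_\theta$. Then
\[
|P^U_\theta(r)v|=(e^r-1)|P_\theta^U(r)\Phi_0(r)c_\theta|\le r^{1-\theta+o(1)}|c|\le r^{\eta-\theta+o(1)}|R(r)v|.
\]

\emph{Step 3: a tame transition matrix.} The matrix $\Phi(\rho r)\Phi(r)^{-1}$ is controlled in the weighted norms by \eqref{eq:V}, but we have no Euclidean bound for it. We correct it by a term that is small in the weighted norms. Fix $\rho\in\D$, put $\rho_r=(e^{\rho r}-1)/(e^r-1)$, $P^S=\sum_\theta P^S_\theta$, and $P^U=\Id-P^S$, and define
\[
X(r)=\Phi_0(\rho r)\Phi_0(r)^{-1}\big(P^S(r)+\rho_rP^U(r)\big).
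\]
By Lemma~\ref{lem:factor}, $X(r)$ and $X(r)^{-1}$ are bounded as $r\to0$.

The matrix $y(r)=\Phi_0(r)^{-1}P^S(r)\Phi_0(r)-e_S$ vanishes on $S$ and maps each $Y_\theta$ into $S_\theta$. Hence $y=e_Sye_U$, and $|y(r)|\le r^{-o(1)}$ by Lemma~\ref{lem:ode}. Since $\Phi_0^{-1}(P^S+\rho_rP^U)\Phi_0=e_S+\rho_re_U+(1-\rho_r)y$, we have
\[
\Phi(\rho r)^{-1}X(r)\Phi(r)=\Id+(1-\rho_r)(e^r-1)y(r).
\]
Equivalently,
\[
R(\rho r)X(r)R(r)^{-1}=V(\rho r)V(r)^{-1}\big(\Id+(1-\rho_r)(e^r-1)V(r)y(r)V(r)^{-1}\big).
\]
By \eqref{eq:V}, the second term in the parentheses has norm at most $r^{2\eta-o(1)}$. So, for $r$ small depending on $\rho$,
\begin{equation}\label{eq:X}
\rho^{1-\eta}|R(r)v|\lesssim|R(\rho r)X(r)v|\lesssim\rho^\eta|R(r)v|,
\end{equation}
with constants independent of $\rho$.

\emph{Step 4: passing to the limit.} Let $r_n\to0$ in $\D$, and pass to a subsequence as in Section~\ref{sec:rescale}. We may also assume that $P^S_\theta(r_n)\to P^S_\theta$, that $P^U_\theta(r_n)\to P^U_\theta$, and that
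\[
\sigma^n_m/r_n^\theta\to\gamma_{m,\theta}\in[0,\infty].
\]
By \eqref{eq:separation}, $E_mP^S_\theta=0$ if $\gamma_{m,\theta}>0$, and $P^U_\theta E_m=0$ if $\gamma_{m,\theta}<\infty$. The $m$th diagonal blocks of $P^S_\theta$ and $P^U_\theta$ add up to $\Pi^{(m)}_\theta$. So if $\Pi_\theta^{(m)}\ne0$, there are only two cases:
\begin{enumerate}[(a)]
\item $\gamma_{m,\theta}=0$, $(P^S_\theta)^{(m)}=\Pi_\theta^{(m)}$, and $(P^U_\theta)^{(m)}=0$;
\item $\gamma_{m,\theta}=\infty$, $(P^S_\theta)^{(m)}=0$, and $(P^U_\theta)^{(m)}=\Pi^{(m)}_\theta$.
\end{enumerate}

Let $(\lambda,j)$ belong to block $m$, and write $\theta=\theta_\lambda$ and $s=s_{\lambda,j}$. By Lemma~\ref{lem:singular}, $s(r_n)/r_n^\theta$ tends to $0$ in case (a) and to $\infty$ in case (b). Since the original sequence was arbitrary, $s(r)/r^\theta$ has no limit point in $(0,\infty)$. As $s(r/2)\approx s(r)$ for small $r$, it follows that $s(r)/r^\theta$ tends either to $0$ or to $\infty$ as $r\to0$ in $\D$. Thus the case that occurs for $(\lambda,j)$ does not depend on the sequence.

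By \eqref{eq:X}, the sequences $X(r_n)$ and $X(r_n)^{-1}$ are tame. The limit of the first is $X=\rho^{-L}\sum_{\theta'}(P^S_{\theta'}+\rho P^U_{\theta'})$. Both $X$ and $\rho^L$ are block lower triangular, so $(\rho^LX)^{(m)}=\rho^{L^{(m)}}X^{(m)}$. Hence, on $Z_{m,\lambda}$, the block $X^{(m)}$ equals $\rho^{-L^{(m)}}$ in case (a) and $\rho^{1-L^{(m)}}$ in case (b). For $v\in Z_{m,\lambda}$, \eqref{eq:tame} and \eqref{eq:X} now give
\begin{align*}
N_{m,\rho}(\rho^{-L^{(m)}}v)&\lesssim\rho^\eta N_{m,1}(v)&&\text{in case (a)},\\
N_{m,\rho}(\rho^{-L^{(m)}}v)&\gtrsim\rho^{-\eta}N_{m,1}(v)&&\text{in case (b)}.
\end{align*}
On $Z_{m,\lambda}$, the map $\rho^{-L^{(m)}}$ multiplies Euclidean lengths by $\rho^{-\theta}$, up to a factor $C(1+|\log\rho|)^d$. By the min-max principle and Lemma~\ref{lem:singular}, every limit point of $s(\rho r_n)/s(r_n)$ is therefore at most $C\rho^{\theta+\eta}(1+|\log\rho|)^d$ in case (a), and at least $C^{-1}\rho^{\theta-\eta}(1+|\log\rho|)^{-d}$ in case (b). The constants do not depend on $\rho$ or on the sequence. Thus $\alpha_{\lambda,j}\ge\theta+\eta$ in case (a), and $\beta_{\lambda,j}\le\theta-\eta$ in case (b).

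Finally, the number of pairs $(\lambda,j)$ in case (a) is
\[
\sum_{m,\theta}\operatorname{tr}(P^S_\theta)^{(m)}=\sum_\theta\operatorname{tr}P^S_\theta=\sum_\theta\dim S_\theta=\dim S_t.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Proposition~\ref{prop:kernel} describes the kernel and shows that closed range is equivalent to the Fredholm property. By Proposition~\ref{prop:suff}, nonresonance implies both.

Conversely, let $A$ be Fredholm. By Lemma~\ref{lem:singular} and the choice of $q$,
\[
\theta_\lambda-1<0<\alpha_{t,\lambda,j}\le\beta_{t,\lambda,j}<1/q<\theta_\lambda+1.
\]
Together with Proposition~\ref{prop:nec}, this proves \eqref{eq:nonres}. It also shows that $\operatorname{Re}\ell_{t,\lambda,j}=\theta_\lambda$ for $\dim S_t$ of the pairs $(\lambda,j)$, and $\operatorname{Re}\ell_{t,\lambda,j}=\theta_\lambda-1$ for the others. By \eqref{eq:fill},
\begin{equation}\label{eq:wind}
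\wind_Wa=\wind_qa+\sum_{t\in\Sigma}(d-\dim S_t).
\end{equation}

To compute the index, enlarge the domain of $A$ by allowing $F=O(|\zeta|^{N-1})$ at infinity. This increases the index by $Nd$. The ranges are closed, have finite codimension, and increase with $N$, and their union contains all trigonometric polynomials. So for large $N$ the enlarged operator is onto, and its index is the dimension of its kernel. The same holds in the unweighted case.

By Proposition~\ref{prop:kernel}, the unweighted kernel is $\{\Psi_0h:\deg h_i<N-\kappa_i\}$, and the weighted kernel is the subspace where $h(t)\in S_t$ for all $t\in\Sigma$. For large $N$ the values $h(t)$, $t\in\Sigma$, can be prescribed freely. So this subspace has codimension $\sum_{t\in\Sigma}(d-\dim S_t)$. By Theorem~\ref{thm:classical} and \eqref{eq:wind},
\[
\ind T_a=-\wind_qa-\sum_{t\in\Sigma}(d-\dim S_t)=-\wind_Wa.\qedhere
\]
\end{proof}

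\subsection{Proof of Theorem~\ref{thm:A}}

If $a$ is nonsingular, then the determinant of the bounded matrix function $WaW^{-1}$ is bounded away from $0$. So its inverse is bounded, and the norms of $L^\pp_{Wa}$ and $L^\pp_W$ are equivalent. Thus Theorem~\ref{thm:B} applies, and it only remains to show that (i) forces $a$ to be nonsingular.

Let $f$ be a trigonometric polynomial. For large $n$ we have $\zeta^nf\in H^\pp_W$, and $\zeta^nf\to0$ weakly by the Riemann--Lebesgue lemma. Since $T_a$ is invertible modulo compact operators,
\[
\|f\|_W=\|\zeta^nf\|_W\lesssim\|P(\zeta^naf)\|_W+o(1)\lesssim\|af\|_W+o(1).
\]
By density, $\|f\|_W\lesssim\|af\|_W$ for all $f\in L^\pp_W$. Testing on the functions $\chi_EW^{-1}v$ shows that $WaW^{-1}$ is bounded below almost everywhere. Hence $|\det a|$ is bounded below, and $a$ is nonsingular.\hfill\qed

\begin{remark}
If $a\in L^\infty$ and $T_a$ is bounded on $H^\pp_W$, then $WaW^{-1}\in L^\infty$. Indeed, for a trigonometric polynomial $f$ we have $\zeta^{-n}T_a(\zeta^nf)\to af$ in $L^2$, so that $\|af\|_W\le\|T_a\|\|f\|_W$ by Fatou's lemma. One concludes by density and testing, as above.
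\end{remark}

\subsection{Proof of Theorem~\ref{thm:C}}

If $a(t\pm)=0$ for some $t$, then none of the operators is Fredholm, by Theorem~\ref{thm:A}. Otherwise, the jump of $a\,\Id$ at $t$ has the single eigenvalue $\lambda=a(t-)/a(t+)$, and $\Pi_{t,\lambda}(r)=\Id$. By Lemma~\ref{lem:eigen}, we have $w_j\in\calA_\pp$ and
\[
s_{t,\lambda,j}(r)\approx\|\chi_{I_t(r)}w_j\|_{L^\pp}.
\]
So the $j$th interval of $W$ at $t$ is $[\alpha_{t,j},\beta_{t,j}]$, which is also the only interval of the scalar weight $w_j$ at $t$. Thus \eqref{eq:nonres} holds for $W$ if and only if it holds for every $w_j$. In that case the curve that defines $\wind_W(a\,\Id)$ is the pointwise product of the curves that define $\wind_{w_j}a$. The first assertion now follows from Theorem~\ref{thm:A}, and the second follows by applying the criterion to $a-z$.\hfill\qed

\begin{remark}
In contrast with the essential spectrum, the spectrum does depend on the eigenvectors of the weight. Let $p=2$ and $W=\operatorname{diag}(|\zeta-1|^{1/4},|\zeta+1|^{1/4})$. Let $a$ be a nonsingular scalar symbol whose only jumps are at $t=\pm1$, with $a(t-)/a(t+)=e^{4\pi i/3}$. The indices of $T_a$ for the two diagonal entries of $W$ are equal, and after multiplying $a$ by a power of $\zeta$ they are $0$. By Coburn's lemma, $T_a$ is then invertible on $H^2_W$. On the other hand, its indices for $w_1\approx1$ and $w_2\approx|\zeta^2-1|^{1/4}$ are $-1$ and $1$. So $T_a$ is not invertible for the weight $\operatorname{diag}(w_1,w_2)$.
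\end{remark}

\end{document}
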